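\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\Lied}{\mathcal{L}}
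\newcommand{\sg}{\mathsf{g}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\d}{\mathrm{d}}

\title{Integration of pseudo-Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li-Bland proved that a pseudo-Dirac structure $(W,\nabla)$ in a Courant algebroid $\E$ is a Lie algebroid, and that it is equivalent to a linear Dirac structure $L\subseteq T\E$. We extend this theorem from Lie algebroids to Lie groupoids. The pseudo-connection assigns a closed 2-form to each family of spheres in $W$. We prove that $L$ is integrable if and only if $W$ is integrable and the leaves of $\E$ lie in the kernels of these forms. The second condition is automatic when $\E$ is transitive, and in dimensions up to three, but it can fail in dimension four. We then show that all pseudo-Dirac structures with $W$ integrable are in one-to-one correspondence with source-simply connected groupoids acting on $\E$ with a twist. The twist is a multiplicative exact Courant algebroid precisely when the 2-forms vanish.
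\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Dirac structures \cite{Courant} are Lie algebroids, and much of their geometry is carried by the groupoids which integrate them. For exact Courant algebroids, these are the twisted presymplectic groupoids of Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ}. The case of an arbitrary Courant algebroid $\E\to M$ was treated by Li-Bland \cite{Thesis} and by Li-Bland and Meinrenken \cite{LM24}. In each case, integrability of the Lie algebroid is the only obstruction.

In \cite{LB}, Li-Bland introduced \emph{pseudo-Dirac structures}. These are subbundles $W\subseteq\E$, not necessarily Lagrangian, with a pseudo-connection $\nabla$ satisfying an integrability condition. His main theorem states that
\begin{equation}\label{eq:brk}
[\sigma,\tau]=\Cour{\sigma,\tau}-\an^*\la\nabla\sigma,\tau\ra
\end{equation}
is a Lie algebroid bracket on $W$, that pseudo-Dirac structures correspond bijectively to $\VB$-Dirac structures $L\subseteq T\E$, and that the projection $L\to W$ is a morphism of Lie algebroids. Jotz Lean \cite{Jotz} later described the $\VB$-Dirac structures in any $\VB$-Courant algebroid. These results are infinitesimal. In this paper we prove the global form of Li-Bland's theorem, with no regularity assumption on $\E$ or $W$.

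For a Dirac structure one has $L=TW$, so one might expect $L$ to be integrable whenever $W$ is. This is false. To a family $\gamma$ of Lie algebroid morphisms $TS^2\to W$, parametrized by their base points, we attach the closed 2-form
$$\omega_\gamma=\d\int_{S^2}\tfrac12\la\nabla\gamma\wedge\gamma\ra$$
on an open subset of $M$. Here $\nabla$ differentiates in the direction of the parameters. Theorem~\ref{thm:L} states that
$$L\text{ is integrable}\quad\Longleftrightarrow\quad W\text{ is integrable and }\an(\E)\subseteq\ker\omega_\gamma\text{ for all }\gamma.$$
We determine exactly which Courant algebroids admit a counterexample over some open subset (Corollary~\ref{cor:sharp}). Over $S^2\times S^1\times S^1$, we give a pseudo-Dirac structure such that $W$ integrates to a compact groupoid, while no choice of pseudo-connection makes $L$ integrable.

Our second result, Theorem~\ref{thm:G}, adds a global term to Li-Bland's correspondence:
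$$\left\{\begin{array}{c}\VB\text{-Dirac structures}\\ \text{in $T\E$ with $W$}\\ \text{integrable}\end{array}\right\}
\leftrightarrow
\left\{\begin{array}{c}\text{pseudo-Dirac}\\ \text{structures in $\E$}\\ \text{with $W$ integrable}\end{array}\right\}
\leftrightarrow
\left\{\begin{array}{c}\text{source-simply connected}\\ \text{pseudo-presymplectic}\\ \text{groupoids over }\E\end{array}\right\}.$$
A pseudo-presymplectic groupoid $G$ identifies the pull-backs of $\E$ by the source and target maps, up to a multiplicative twist. The twist is glued from exact Courant algebroids, modulo 2-forms which act trivially on $\E$. It can be taken to be an exact Courant algebroid on all of $G$ if and only if every $\omega_\gamma$ vanishes. For Dirac structures the twist is trivial, and one recovers the source-simply connected integrations of \cite{BCWZ,LM24}.

Brahic, Cabrera and Ortiz \cite{BCO} showed that the integrability of a general $\VB$-algebroid is controlled by spherical periods. We use their criterion; our contribution to Theorem~\ref{thm:L} is the computation of the periods of $L$. The formula for $\omega_\gamma$ is suggested by the transgression procedure of \cite{AKSZ}, and working modulo periods is an idea from prequantization (cf.\ \cite{Crainic}).

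The paper is organized as follows. Section~\ref{sec:pre} collects background. Section~\ref{sec:main} states the results and gives examples. Section~\ref{sec:L} computes the periods of $L$, and Section~\ref{sec:G} constructs the groupoids. An appendix contains an extension lemma for non-Hausdorff groupoids.

\section{Preliminaries}\label{sec:pre}
Lie groupoids $G\rightrightarrows M$ need not be Hausdorff, although $M$ and the source fibres are. The Lie algebroid of $G$ is defined by right-invariant vector fields $\sigma^R\in\Gamma(\ker\d s)$. We fix a base point $*\in S^2$ and an area form $\nu$ on $S^2$ of total area one.

\subsection{Courant algebroids}
We follow the conventions of \cite{LB}. A Courant algebroid has an anchor $\an$, a metric, and a bracket for which $\Cour{e,\cdot}$ is a derivation of both the bracket and the metric, and $\Cour{e,e'}+\Cour{e',e}=\an^*\d\la e,e'\ra$. One has $\an\an^*=0$ and
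\begin{equation}\label{eq:ids}
\begin{gathered}
\Cour{fe,e'}=f\Cour{e,e'}-(\an(e')f)e+\la e,e'\ra\an^*\d f,\\
\Cour{e,\an^*\alpha}=\an^*\Lied_{\an e}\alpha,\qquad \Cour{\an^*\alpha,e}=-\an^*\iota_{\an e}\d\alpha.
\end{gathered}
\end{equation}
For $H\in\Omega^3(P)$, we write $\T_HP$ for $TP\oplus T^*P$ with the bracket
$$\Cour{X+\alpha,Y+\beta}=[X,Y]+\Lied_X\beta-\iota_Y\d\alpha+\iota_X\iota_YH.$$
Its Jacobiator is, up to sign, the contraction of $\d H$ with the three anchors. Every exact Courant algebroid over a Hausdorff manifold has this form with $\d H=0$. The isomorphisms between them are the transformations $e\mapsto e+\an^*\iota_{\an e}B$ by suitable 2-forms $B$ \cite{Severa}.

\subsubsection{Pull-backs and sums}
If $\phi:P'\to P$ is transverse to the anchor of $\F\to P$, and $\A\to P$ is exact, one has Courant algebroids
\begin{align*}
\phi^!\F&=\{(e,X+\xi)\in\phi^*\F\oplus\T P'\mid \an e=\d\phi(X)\}\,/\,\{(\an^*\alpha,-\phi^*\alpha)\},\\
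\A\boxplus\F&=\{(y,e)\in\A\oplus\F\mid \an y=\an e\}\,/\,\{(\an^*\alpha,-\an^*\alpha)\};
\end{align*}
see \cite{LM09,Bressler}. Up to canonical isomorphism, $\boxplus$ is associative and commutes with pull-backs, its unit is $\T P$, and the inverse of $\A$ is $\overline\A$, obtained by negating the metric. We put $\F\boxminus\A=\overline\A\boxplus\F$. A \emph{trivialization} of $\A$ is an isomorphism with $\T P$.

\subsubsection{Lifts}
A \emph{lift} of an involutive subbundle $F\subseteq TP$ is a bundle map $\ell:F\to\F$ with $\an\ell=\mathrm{id}$. Let $\sg$ be a symmetric form on $F$, and let $\cc:\Gamma(F)\times\Gamma(F)\to\Omega^1(P)$ be tensorial in its second argument, with $\cc(X,Y)+\cc(Y,X)=\d\sg(X,Y)$. We say that $\ell$ has \emph{defect} $(\sg,\cc)$ if
$$\la\ell X,\ell Y\ra=\sg(X,Y),\qquad \Cour{\ell X,\ell Y}=\ell[X,Y]+\an^*\cc(X,Y).$$
A lift with zero defect is \emph{flat}. For a submersion $\pi$, the map $X\mapsto(0,X)$ is a flat lift of $\ker\d\pi$ to $\pi^!\F$, denoted $\can$.

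Every lift to an exact Courant algebroid has a unique defect. A lift $\ell\boxminus\ell'$ to $\F\boxminus\A$ is flat if and only if $\ell$ has the defect of $\ell'$. If $\d\phi(F')\subseteq F$, then $(\phi^!\ell)X=(\ell\,\d\phi(X),X)$ is a lift of $F'$. By \eqref{eq:ids}, its defect is the pull-back of that of $\ell$, formed using the rule $\cc(fX,Y)=f\cc(X,Y)+\sg(X,Y)\d f$.

\subsection{Pseudo-Dirac structures}
A \emph{pseudo-connection} on $W\subseteq\E$ is a map $\nabla:\Gamma(W)\to\Omega^1(M,W^*)$ with
\begin{equation}\label{eq:pc}
\nabla(f\sigma)=f\nabla\sigma+\d f\otimes\la\sigma,\cdot\ra,\qquad \d\la\sigma,\tau\ra=\la\nabla\sigma,\tau\ra+\la\nabla\tau,\sigma\ra.
\end{equation}
Like connections, pseudo-connections pull back along smooth maps. The pair $(W,\nabla)$ is a \emph{pseudo-Dirac structure} if $\Gamma(W)$ is closed under \eqref{eq:brk} and the tensor
$$\Psi(\sigma,\tau,\upsilon)=\sum_{\mathrm{cyclic}}\big(\la\nabla\upsilon,[\sigma,\tau]\ra+\iota_{\an\sigma}\d\la\nabla\tau,\upsilon\ra\big)+\d\la\nabla_{\an\sigma}\tau-\nabla_{\an\tau}\sigma-[\sigma,\tau],\upsilon\ra$$
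in $\Omega^1(M,\wedge^3W^*)$ vanishes.

The tangent prolongation $T\E\to TM$ is spanned by the tangent lifts $e_T$ and core lifts $e_C$ of sections of $\E$. These satisfy $(fe)_T=f_Te_C+f_Ce_T$, where $f_T=\d f$ and $f_C=f$ as functions on $TM$. Their anchors are $(\an e)_T$ and $(\an e)_C$. One has $\Cour{e_T,e'_T}=\Cour{e,e'}_T$, $\Cour{e_T,e'_C}=\Cour{e,e'}_C$ and $\Cour{e_C,e'_C}=0$, and likewise for the metric.

\begin{theorem}[{Li-Bland \cite[Theorem 4.1]{LB}}]\label{thm:LB}
A pseudo-Dirac structure is a Lie algebroid under \eqref{eq:brk}. The formula
\begin{equation}\label{eq:L}
L_X=\{\sigma_T(X)+e_C(X)\mid \sigma\in\Gamma(W),\ \la e,\cdot\ra|_W=-\nabla_X\sigma\},\qquad X\in TM,
\end{equation}
gives a bijection between pseudo-Dirac structures in $\E$ and $\VB$-Dirac structures in $T\E$. Moreover, $L\to TM$ is a $\VB$-algebroid over $W\to M$, with core $W^\perp$.
\end{theorem}

\subsection{Periods of $\VB$-algebroids}\label{sec:per}
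Let $A$ be a Lie algebroid and $\Sigma$ a surface with local coordinates $t_1,t_2$. We identify 2-forms on $\Sigma$ with their coefficients of $\d t_1\wedge\d t_2$. A bundle map $\gamma:T\Sigma\to A$ over $f$ is \emph{anchored} if $\an\gamma=\d f$. Choose $\theta\in\Omega^1(\Sigma,\Gamma(A))$ whose value along $f$ is $\gamma$. The \emph{curvature} of $\gamma$ is the value of $\partial_1\theta_2-\partial_2\theta_1+[\theta_1,\theta_2]$ along $f$. It is independent of $\theta$, and vanishes exactly when $\gamma$ is a morphism.

Let $D\to E$ be a $\VB$-algebroid over $A\to M$ with core anchor $\varrho:C\to E$. By \cite{GM}, a splitting of $D$ gives $A$-connections $\delta$ on $C$ and $E$, and a tensor $R\in\Gamma(\wedge^2A^*\otimes E^*\otimes C)$. The map $\varrho$ is parallel, and the two curvatures are $-R\varrho$ and $-\varrho R$. Given a morphism $\gamma:T\Sigma\to A$, the anchored maps $T\Sigma\to D$ over $\gamma$ are the pairs
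$$V\in\Gamma(f^*E),\quad\xi\in\Omega^1(\Sigma,f^*C),\qquad \delta V=\varrho\xi.$$
The curvature of such a pair is $\delta\xi+RV\in\Omega^2(\Sigma,\ker\varrho)$. Along $f$, the map $\varrho$ has constant rank, and its kernel and cokernel are flat bundles.

Let $\Sigma=S^2$ and $x=f(*)$. Flat bundles on $S^2$ are trivial. So for each $v\in E_x$ there is such a pair with $V(*)=v$, and we may set
$$\Per_\gamma(v)=\int_{S^2}(\delta\xi+RV)\in\ker\varrho_x.$$
Two choices differ by $(\varrho y,\delta y+\zeta)$ with $\zeta\in\Omega^1(S^2,\ker\varrho)$, and their curvatures differ by $\delta\zeta$. Hence $\Per_\gamma(v)$ is well defined, and the pair can be chosen to have curvature $\Per_\gamma(v)\,\nu$.

The following criterion is due to Brahic, Cabrera and Ortiz. We include a proof for this description of the periods.

\begin{proposition}[\cite{BCO}]\label{prop:BCO}
$D$ is integrable if and only if $A$ is integrable and $\Per_\gamma=0$ for every morphism $\gamma:TS^2\to A$.
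\end{proposition}
\begin{proof}
If $D$ is integrable, then so is $A$, and their source-simply connected groupoids form a $\VB$-groupoid \cite{BCH}. The source fibre over $v$ is an affine bundle over the source fibre over $x$. Based spheres therefore lift, so $\Per_\gamma(v)=0$.

For the converse, let $z_n$ be isotropy elements of $D$ whose constant paths are null-homotopic, converging to a point of the zero section. By \cite[Theorem 4.1]{CF}, it suffices to show that $z_n=0$ for large $n$. The images of the $z_n$ in $A$ exponentiate to units, so they vanish for large $n$. Then $z=z_n$ is an element of $\ker\varrho$, placed over some $v\in E$.

Take a null-homotopy $T[0,1]^2\to D$ of $z$. Reparametrize both variables by a function $\chi$ equal to $0$ near $0$ and to $1$ near $1$. The projection to $A$ now vanishes near the boundary, and defines a morphism $\gamma:TS^2\to A$. The homotopy is a pair $(V,\xi)$ of zero curvature, with $V=v$ near the boundary. Moreover, $\xi=z\,\d\chi(t_1)$ near the side $t_2=0$, and $\xi=0$ near the other sides. Cutting $\xi$ off in a collar of the first side gives an anchored map on $S^2$ whose curvature has integral $\pm z$. Thus $z=\pm\Per_\gamma(v)=0$.
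\end{proof}

\section{Integration of pseudo-Dirac structures}\label{sec:main}
This section contains the statements and examples. The proofs are given in Sections~\ref{sec:L} and~\ref{sec:G}.

Let $(W,\nabla)$ be a pseudo-Dirac structure. A \emph{family} is a Lie algebroid morphism $\gamma:TY\times U\to W$ over a map $f:Y\times U\to M$, where $U$ is a manifold of parameters. In coordinates $t_i$ on $Y$, put $\gamma_i=\gamma(\partial_i)$ and
$$\sg_{ij}=\la\gamma_i,\gamma_j\ra,\qquad\cc_{ij}=\la(f^*\nabla)\gamma_i,\gamma_j\ra,\qquad b_\gamma=\sum_{i<j}\d t_i\wedge\d t_j\wedge\d_U(\cc_{ij}|_{TU}).$$
Since $\cc_{ij}+\cc_{ji}=\d\sg_{ij}$, the form $b_\gamma$ does not depend on the coordinates. It is a 2-form on $Y$ with values in the closed 2-forms on $U$.

\begin{definition}
A \emph{field of spheres} is a family with $Y=S^2$, with $U\subseteq M$ open, and with $f(*,x)=x$. Its \emph{period form} is $\omega_\gamma=\int_{S^2}b_\gamma\in\Omega^2_{cl}(U)$.
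\end{definition}

\begin{theorem}\label{thm:L}
Let $(W,\nabla)$ be a pseudo-Dirac structure in a Courant algebroid $\E$, and $L\subseteq T\E$ its $\VB$-Dirac structure. The following are equivalent.
\begin{enumerate}
\item $L$ is integrable.
\item The morphism $L\to W$ integrates to a $\VB$-groupoid.
\item $W$ is integrable, and $\an(\E)\subseteq\ker\omega_\gamma$ for every field of spheres $\gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:auto}
Suppose that $W$ is integrable, and that each $x$ in a dense subset of $M$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\an(\E_x)=T_xM$;
\item[(b)] the leaf of $W$ through $x$ has torsion $\pi_2$;
\item[(c)] $\an(W_x)=\an(\E_x)$.
\end{itemize}
Then $L$ is integrable. If \textup{(a)} or \textup{(b)} holds on a dense subset, all period forms vanish.
\end{corollary}

\begin{corollary}\label{cor:sharp}
For a Courant algebroid $\E\to M$, the following are equivalent.
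\begin{enumerate}
\item For every pseudo-Dirac structure over an open subset of $M$, the integrability of $W$ implies that of $L$.
\item There is no non-empty open set on which the anchor has constant rank $q$ with $3\le q<\dim M$.
\end{enumerate}
In particular, \textup{(1)} holds whenever $\dim M\le3$.
\end{corollary}

\subsection{Pseudo-presymplectic groupoids}
Let $G\rightrightarrows M$ be a source-connected Lie groupoid whose Lie algebroid is, as an anchored vector bundle, a subbundle $W\subseteq\E$. No relation between the brackets is assumed. The formula $\ell_W(\sigma^R)=(\sigma,\sigma^R)$ defines a lift of $\ker\d s$ to $t^!\E$.

Let $\N$ be the sheaf of closed 2-forms $B$ on $M$ such that
$$\an(W)\subseteq\ker B,\qquad B(\an e,\an e')=0\quad\text{for all }e,e'\in\E.$$
It is zero if the anchor is surjective on a dense set. Let $\PP$ denote either $\N$ or $0$.

Consider a manifold with a submersion $\pi$ to $M$. An \emph{isomorphism modulo $\PP$} between exact Courant algebroids on it is a section of the quotient of the sheaf of isomorphisms by the action of $\pi^{-1}\PP$. An \emph{exact Courant algebroid modulo $\PP$} is glued from locally defined exact Courant algebroids by a cocycle of such isomorphisms. On $G$ we take $\pi=s$.

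\begin{remark}
The forms in $s^{-1}\N$ act trivially on lifts of $\ker\d s$, and on sums with $s^!\E$. So if $\A\to G$ is defined modulo $\N$, such lifts and their defects still make sense, and $\A\boxplus s^!\E$ is an ordinary Courant algebroid.

Also, $s^{-1}\N=t^{-1}\N$. Indeed, the first sheaf consists of the closed 2-forms whose kernel contains $\ker\d s+\ker\d t$ and which vanish on $\d s^{-1}(\an\E)$. The last space equals $\d t^{-1}(\an\E)$, because every arrow lies on a product of local bisections $\exp\sigma$, and the flow of $\an\sigma$ preserves $\an(\E)$. Thus $\A$ can be pulled back by the maps $p_1,m,p_2:G^{(2)}\to G$, which send $(g,h)$ to $g,gh,h$. We write the results as $\A_g,\A_{gh},\A_h$, and use similar notation for other pull-backs.
\end{remark}

\begin{definition}\label{def:G}
A \emph{pseudo-presymplectic groupoid} over $\E$ is a groupoid $G$ as above with the following data: an exact Courant algebroid $\A\to G$ modulo $\N$, a trivialization of its pull-back to the units, a lift $\ell:\ker\d s\to\A$, and isomorphisms
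$$\mu_{g,h}:\A_{gh}\to\A_g\boxplus\A_h\quad\text{over }G^{(2)},\qquad\Phi_g:\E_{t(g)}\to\A_g\boxplus\E_{s(g)}\quad\text{over }G.$$
They must satisfy:
\begin{enumerate}
\item[g1)] $\mu_{g,h}$ and $\Phi_g$ pull back to the identity where $g$ is a unit;
\item[g2)] $\mu_{g,h}\mu_{gh,l}=\mu_{h,l}\mu_{g,hl}$ over $G^{(3)}$, and $\mu_{g,h}\Phi_{gh}=\Phi_h\Phi_g$ over $G^{(2)}$;
\item[g3)] $\mu\circ m^!\ell=p_1^!\ell\boxplus\can$ on $\ker\d p_2$, and $\Phi\circ\ell_W=\ell\boxplus\can$ on $\ker\d s$.
\end{enumerate}
Replacing $\N$ by $0$ defines \emph{strict} pseudo-presymplectic groupoids. Isomorphisms are required to induce the identity on $W$ and to preserve all the data.
\end{definition}

\begin{theorem}\label{thm:G}
Let $\E$ be any Courant algebroid. On a pseudo-presymplectic groupoid over $\E$, the equation
\begin{equation}\label{eq:diff}
\Cour{\ell\sigma^R,\ell\tau^R}=\ell[\sigma,\tau]^R+\an^*t^*\la\nabla\sigma,\tau\ra
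\end{equation}
defines a pseudo-Dirac structure $(W,\nabla)$ whose Lie algebroid is that of $G$. For source-simply connected groupoids, taken up to isomorphism, this gives one-to-one correspondences between
\begin{itemize}
\item pseudo-presymplectic groupoids and pseudo-Dirac structures with $W$ integrable;
\item strict pseudo-presymplectic groupoids and pseudo-Dirac structures with $W$ integrable and all period forms zero.
\end{itemize}
\end{theorem}

\subsection{Examples}
\begin{example}[Dirac structures]
If $W$ is a Dirac structure and $\nabla=0$, then the period forms vanish, $\A=\T G$ and $\ell=\can$. What remains is a multiplicative isomorphism $\Phi:t^!\E\to s^!\E$. Up to conventions, its graph is the Courant morphism $\T G\dasharrow\E\times\overline\E$ of \cite[Theorem A1]{LM24}. For $\E=\T_HM$, it is given by the multiplicative 2-form of \cite{BCWZ}.
\end{example}

\begin{example}[Transitive Courant algebroids]
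Here $\N=0$. Thus $W$ is integrable if and only if $L$ is, and then $(W,\nabla)$ has a strict integration. This applies to every pseudo-Dirac structure in an exact Courant algebroid, including the metric and quasi-Poisson examples of \cite{LB}.
\end{example}

\begin{example}[Prescribed period forms]\label{ex:per}
Let $F_0\subseteq TN$ be a foliation, and let $\alpha\in\Omega^1(N)$ be closed on its leaves. Put $M=S^2\times N$ and $F=TS^2\times F_0$. Let $\E=F\oplus F^*$, with the leafwise Courant bracket twisted by $-\nu\wedge\alpha$. On the isotropic subbundle $W=TS^2\times N$ one has
$$\Cour{X,Y}=[X,Y]+\nu(X,Y)\an^*\alpha.$$
Set $\la\nabla X,Y\ra=\nu(X,Y)\alpha$. Then \eqref{eq:brk} is the bracket of vector fields, and $\Psi=0$ since $W$ has rank two. So $(W,\nabla)$ is pseudo-Dirac, and $W$ integrates to $S^2\times S^2\times N$.

For a field of spheres, $\cc_{12}|_{TU}=\nu(\gamma_1,\gamma_2)\alpha$. A field of degree $n$ therefore has period form $n\,\d\alpha$. Fields of degree one are obtained from local sections of $SO(3)\to S^2$. Hence $L$ is integrable if and only if $F_0\subseteq\ker\d\alpha$, while a strict integration exists if and only if $\d\alpha=0$. These conditions differ already for $F_0=0$.
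\end{example}

\begin{example}[A compact counterexample]
In the last example, take $N=S^1\times S^1$ with angles $u,v$, and $F_0=\R\partial_u$, $\alpha=\sin v\,\d u$. Every pseudo-connection on $W$ has the form $\nu\otimes\alpha'$ with $\alpha'\in\Omega^1(M)$. It is pseudo-Dirac exactly when $\alpha'=\alpha+\psi\,\d v$ with $\psi\in C^\infty(M)$. Put $\bar\psi=\int_{S^2}\psi\,\nu$. The period form in degree one is
$$(\partial_u\bar\psi-\cos v)\,\d u\wedge\d v.$$
Integrating the coefficient over $u$ shows that it cannot vanish identically. Thus $W$ integrates to a compact groupoid, but none of the $\VB$-Dirac structures with side bundle $W$ is integrable.
\end{example}

\section{Relation to the periods of the tangent prolongation}\label{sec:L}
\subsection{Families}
\begin{lemma}\label{lem:fam}
For any family and any three coordinate vector fields on $Y$,
\begin{align}
\partial_1\sg_{23}&=\cc_{12}(\partial_3)+\cc_{13}(\partial_2),\label{eq:fam1}\\
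0&=\Lied_{\partial_1}\cc_{23}-\Lied_{\partial_2}\cc_{13}+\iota_{\partial_3}\d\cc_{12}.\label{eq:fam2}
\end{align}
Moreover, $\d_Yb_\gamma=0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:LB}, products of pseudo-Dirac structures are pseudo-Dirac. Consider $TY\times0\times W\subseteq\T Y\times\T U\times\E$, and extend $\partial_i+\gamma_i$ from the graph of $f$ to a section $\sigma_i$. The anchors of the $\sigma_i$ are tangent to the graph. Since $\gamma$ is a morphism, $[\sigma_i,\sigma_j]$ vanishes on the graph. Also, $\la\nabla\sigma_i,\sigma_j\ra$ pulls back to $\cc_{ij}$.

Invariance of the metric under $\Cour{\sigma_1,\cdot}$ now gives \eqref{eq:fam1}. The pull-back of $\Psi(\sigma_1,\sigma_2,\sigma_3)=0$ to the graph is
$$\iota_{\partial_1}\d\cc_{23}-\iota_{\partial_2}\d\cc_{13}+\iota_{\partial_3}\d\cc_{12}+\d\big(\cc_{23}(\partial_1)-\cc_{13}(\partial_2)\big)=0,$$
which is \eqref{eq:fam2}. Restricting it to $TU$ and applying $\d_U$ gives $\d_Yb_\gamma=0$.
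\end{proof}

\subsection{The periods of $L$}
Both theorems rest on the following formula.

\begin{proposition}\label{prop:per}
Let $\gamma$ be a field of spheres over $U$, and $\gamma_x$ its member at $x\in U$. Then $\omega_\gamma$ is a section of $\N$, and the periods of $L$ are
$$\Per_{\gamma_x}(v)=\an^*\iota_v\omega_\gamma,\qquad v\in T_xM.$$
\end{proposition}

We first fix notation and prove two lemmas. Choose $\theta\in\Omega^1(S^2,\Gamma(W))$ extending $\gamma$ and depending smoothly on the parameter in $U$. In $\nabla\theta_i$ and in brackets, the variables in $S^2\times U$ are held fixed. Everything is evaluated at the parameter $x$, so that $f$ is a map $S^2\to M$.

The section $\kappa=\partial_1\theta_2-\partial_2\theta_1+[\theta_1,\theta_2]$ vanishes at $f$. Let $k:f^*TM\to f^*W$ be its derivative there, and put
$$\beta=\d\la\nabla\theta_1,\theta_2\ra|_f.$$
Both $k$ and $\beta$ are bundle-valued 2-forms on $S^2$.

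The operators $\partial_i+\Cour{\theta_i,\cdot}$ and $\partial_i+\Lied_{\an\theta_i}$ induce connections $\D$ on $f^*\E$, $f^*TM$ and $f^*T^*M$, because $\partial_i+\an\theta_i$ is tangent to the graph of $f$. Likewise, $\partial_i+[\theta_i,\cdot]$ induces a connection $\D^W$ on $f^*W$. The metric of $\E$ and both anchors are parallel, so the anchors have constant rank along $f$. We have
\begin{equation}\label{eq:curv}
\begin{gathered}
\D w=\D^Ww+\an^*\la\nabla\theta\wedge w\ra,\qquad\D^2V=-\an kV,\\
\D^2e=-k\,\an e+\an^*(k^*e-\iota_{\an e}\beta),
\end{gathered}
\end{equation}
where $w$ takes values in $W$, and $k^*e=\la k(\cdot),e\ra$. The first formula is \eqref{eq:brk}. The other two follow from \eqref{eq:ids}, since the curvatures are induced by $\Lied_{\an\kappa}$ and $\Cour{\kappa+\an^*\la\nabla\theta_1,\theta_2\ra,\cdot}$. In particular, the bundles
$$TM/\an(W),\qquad\ann(\an W),\qquad\mathfrak q=\ker\an/\ran\an^*$$
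along $f$ are flat. For $V\in\Gamma(f^*TM)$ and $\epsilon\in\Omega^1(S^2,f^*\E)$, set
$$Z(V,\epsilon)=\D\epsilon+kV+\an^*\iota_V\beta.$$

\begin{lemma}\label{lem:Z}
The anchored maps $TS^2\to L$ over $\gamma_x$ are the maps $\theta_T(V)+\epsilon_C(V)$ with
\begin{equation}\label{eq:anch}
\D V=\an\epsilon,\qquad\la\epsilon,\cdot\ra|_W=-\nabla_V\theta.
\end{equation}
The curvature of such a map is $Z(V,\epsilon)$. The flat connection on $\ker\varrho=W^\perp\cap\ker\an$ is $\D$.
\end{lemma}
\begin{proof}
The second condition is \eqref{eq:L}. The first is the equation $\partial_iV=(\an\theta_i)_T+(\an\epsilon_i)_C$.

Locally, extend the map to sections of $L$,
$$\Theta_i=(\theta_i)_T+\varepsilon_i,\qquad\varepsilon_i=\sum_Ah_i^A(e_A)_C.$$
Here $e_A$ is a frame of $\E$, and the $h_i^A$ are functions on $S^2\times TM$. Put $\alpha=\la\nabla\theta_1,\theta_2\ra$, and let $\hat\alpha$ be the corresponding linear function on $TM$. By \eqref{eq:L}, $\la\varepsilon_1,(\theta_2)_T\ra=-\hat\alpha$. Hence
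$$\Cour{\Theta_1,\Theta_2}=\Cour{\theta_1,\theta_2}_T-\an^*\d\hat\alpha+\Cour{(\theta_1)_T,\varepsilon_2}-\Cour{(\theta_2)_T,\varepsilon_1}+\Cour{\varepsilon_1,\varepsilon_2}.$$

For any 1-form $\alpha$, we have $\an^*\d\hat\alpha=(\an^*\alpha)_T-(\an^*\iota_X\d\alpha)_C$ at $X\in TM$. Indeed, for $\alpha=p\,\d q$ both sides equal $p_C(\an^*\d q)_T+q_T(\an^*\d p)_C$. Thus the first two terms above, together with $(\partial_1\theta_2-\partial_2\theta_1)_T$, take the value
$$\kappa_T(V)+(\an^*\iota_V\beta)_C=(kV+\an^*\iota_V\beta)_C$$
at $V$. The remaining terms of the curvature are
$$\sum_A\Big(\big((\partial_1+\an\Theta_1)h_2^A\big)(e_A)_C+h_2^A\Cour{\theta_1,e_A}_C\Big)-(1\leftrightarrow2).$$
Along $V$, this is $(\D_1\epsilon_2-\D_2\epsilon_1)_C$.

Finally, the connection on the core is given by brackets with linear sections of $L$, and $\Cour{\Theta_i,e_C}=\Cour{\theta_i,e}_C$ at points where $\an e=0$.
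\end{proof}

For $v\in T_xM=T_xU$, let $V=\partial_vf$ and $w=(\partial_v\theta)|_f$ be the derivatives with respect to the parameter. Define $V',w'$ from $v'$ in the same way.

\begin{lemma}\label{lem:var}
One has $V(*)=v$, $\D V=\an w$ and $\D^Ww+kV=0$. Moreover,
\begin{equation}\label{eq:omega}
\omega_\gamma(v,v')=\int_{S^2}\Big(\beta(V,V')+\la\nabla_{V'}\theta\wedge w\ra-\la\nabla_V\theta\wedge w'\ra-\la w\wedge w'\ra\Big).
\end{equation}
\end{lemma}
\begin{proof}
The first three equations are the derivatives of $f(*,x)=x$, of $\partial_if=\an\theta_i|_f$, and of $\kappa|_f=0$.

At a fixed point of $S^2$, the form $\cc_{12}|_{TU}$ is the pull-back of $\la\nabla\theta_1,\theta_2\ra+\la\d_U\theta_1,\theta_2\ra\in\Omega^1(U\times M)$ to the graph of $f$. The differential of this form takes the value $\beta(V,V')$ on $(V,V')$, and the value $\la w_1',w_2\ra-\la w_1,w_2'\ra$ on $(v,v')$. By \eqref{eq:pc}, its value on $(v,V')$ is
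$$\partial_v\la\nabla_{V'}\theta_1,\theta_2\ra-V'\la\partial_v\theta_1,\theta_2\ra=\la\nabla_{V'}\theta_1,w_2\ra-\la\nabla_{V'}\theta_2,w_1\ra.$$
Adding these terms and the one for $(V,v')$ gives \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:per}]
Let $\tilde v\in v+\an(\E_x)$. By Section~\ref{sec:per} and Lemma~\ref{lem:Z}, there is a solution $(\tilde V,\epsilon)$ of \eqref{eq:anch} with
$$\tilde V(*)=\tilde v,\qquad Z(\tilde V,\epsilon)=\Per_{\gamma_x}(\tilde v)\,\nu.$$
We compare it with the pair $(V,w)$ of Lemma~\ref{lem:var}. By that lemma and \eqref{eq:curv},
\begin{equation}\label{eq:Zs}
Z(V,w)=\an^*\big(\la\nabla\theta\wedge w\ra+\iota_V\beta\big),\qquad Z(\an e,\D e)=\an^*k^*e
\end{equation}
for all $e\in\Gamma(f^*\E)$.

Modulo $\an(\E)$, the section $\tilde V-V$ is parallel and vanishes at $*$. So $\tilde V-V=\an e$ for some $e$, and $\zeta=\epsilon-w-\D e$ takes values in $\ker\an$. By \eqref{eq:Zs}, its class in the flat bundle $\mathfrak q$ satisfies $\D[\zeta]=[\Per_{\gamma_x}(\tilde v)]\,\nu$. Integration over $S^2$ shows that both sides vanish. Since $H^1(S^2)=0$, we can add a section of $\ker\an$ to $e$ so that $[\zeta]=0$. Then
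$$\tilde V=V+\an e,\qquad\epsilon=w+\D e+\an^*\lambda$$
for some $\lambda\in\Omega^1(S^2,f^*T^*M)$. Hence $Z(\tilde V,\epsilon)=\an^*z$, where
$$z=\la\nabla\theta\wedge w\ra+\iota_V\beta+k^*e+\D\lambda.$$
Since $\an^*z$ takes values in $W^\perp$, the form $z$ takes values in the flat bundle $\ann(\an W)$. Thus $\Per_{\gamma_x}(\tilde v)=\an^*\int z$.

We claim that $\int z=\iota_v\omega_\gamma$. The section $V'$ is parallel modulo $\an(W)$, so $(\int z)(v')=\int z(V')$. We have $\D V'=\an w'$ and $kV'=-\D w'+\an^*\la\nabla\theta\wedge w'\ra$. Stokes' theorem gives
\begin{align*}
\int\big(\la kV',e\ra+(\D\lambda)(V')\big)
&=\int\big(\la(\D e+\an^*\lambda)\wedge w'\ra+\la\nabla_{\an e}\theta\wedge w'\ra\big)\\
&=\int\big(\la(\epsilon-w)\wedge w'\ra+\la\nabla_{\tilde V-V}\theta\wedge w'\ra\big)\\
&=-\int\big(\la w\wedge w'\ra+\la\nabla_V\theta\wedge w'\ra\big),
\end{align*}
where the last step uses \eqref{eq:anch}. Comparison with \eqref{eq:omega} proves the claim.

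It follows that $\iota_v\omega_\gamma$ annihilates $\an(W)$, and that $\Per_{\gamma_x}(\tilde v)=\an^*\iota_v\omega_\gamma$. Taking $\tilde v=v$ gives the stated formula. Taking $\tilde v=0$ and $v\in\an(\E_x)$ shows that $\omega_\gamma$ vanishes on $\an(\E)\times\an(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Conditions (1) and (2) are equivalent by \cite{BCH}. Propositions~\ref{prop:BCO} and~\ref{prop:per} show that (1) implies (3).

Assume (3), and let $G$ integrate $W$. A morphism $TS^2\to W$ integrates to a based map $S^2\to s^{-1}(x)$. By Lemma~\ref{lem:ext}, this extends to a map $S^2\times U\to G$ over $U$ with $(*,y)\mapsto1_y$. Pulling back the right Maurer--Cartan form $\ker\d s\to W$ gives a field of spheres containing the given morphism. So all periods of $L$ vanish, and Proposition~\ref{prop:BCO} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:auto}]
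Let $\gamma$ be a field of spheres defined near $x$. Since $\omega_\gamma$ is a section of $\N$, it vanishes at $x$ in case (a), and its kernel contains $\an(\E_x)$ in case (c).

In case (b), $\pi_2(s^{-1}(x))$ is torsion, since $s^{-1}(x)$ is a principal bundle over the leaf and Lie groups have trivial $\pi_2$. Integrate $\gamma$ to a map $S^2\times U\to G$. After composition with a self-map of $S^2$ of some degree $n\neq0$, its member at $x$ extends over the 3-ball. By Lemma~\ref{lem:ext}, so does the whole family near $x$. Lemma~\ref{lem:fam} and Stokes' theorem give $n\,\omega_\gamma=0$ near $x$.

Both statements now follow by continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The rank of the anchor is locally constant on a dense open set. Under (2), it is there either $\dim M$ or at most two. In the latter case, at each point either $\an(W)=\an(\E)$, or the leaf of $W$ has dimension at most one. So Corollary~\ref{cor:auto} gives (1).

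Suppose that (2) fails. By the splitting theorem \cite[Corollary 6.1]{BBLM}, near a point where the anchor has rank $q$ one has $\E\cong\T\R^q\times\E_0$. Where the rank is constant, $\E_0$ has zero anchor. Restrict to an open subset $S^2\times\R^{q-2}$ of $\R^q$. Let $u$ be a coordinate on $\R^{q-2}$, and $v$ a coordinate on the base of $\E_0$.

Let $W$ be the tangent bundle to the spheres, with $\la\nabla X,Y\ra=\nu(X,Y)\,u\,\d v$. Since $\an^*\d v=0$ and $W$ has rank two, this is a pseudo-Dirac structure, and $W$ is integrable. As in Example~\ref{ex:per}, it has the period form $\d u\wedge\d v$. Since $\partial_u\in\an(\E)$, the Lie algebroid $L$ is not integrable.
\end{proof}

\section{Pseudo-Dirac structures and groupoids}\label{sec:G}
We prove both parts of Theorem~\ref{thm:G} together, with $\PP=\N$ or $\PP=0$.

\subsection{Descent}
The first part of the next lemma is a form of the reduction of Courant algebroids \cite{BCG}.

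\begin{lemma}\label{lem:desc}
Let $\pi:P\to Q$ be a submersion with 1-connected fibres and a section $i$. Then $\F_0\mapsto(\pi^!\F_0,\can)$ is an equivalence from Courant algebroids over $Q$ to Courant algebroids over $P$ with a flat lift of $\ker\d\pi$. Its inverse is $i^!$. If $Q$ carries a submersion to $M$, the same holds for exact Courant algebroids modulo $\PP$.
\end{lemma}
\begin{proof}
Let $K\subseteq\F$ be the image of a flat lift. Brackets with sections of $K$ define a flat connection on $K^\perp/K$ along the fibres. Hence $K^\perp/K=\pi^*\F_0$ for a vector bundle $\F_0$.

The sections $e$ of $K^\perp$ with $\Cour{\Gamma(K),e}\subseteq\Gamma(K)$ are closed under the bracket and contain $\Gamma(K)$ as an ideal. Their anchors are projectable, and their pairings are constant on the fibres. So $\F_0$ is a Courant algebroid. Send $(e_0,X+\xi)\in\pi^!\F_0$ to $e+\an^*\xi$, where $e\in K^\perp$ is the representative of $e_0$ with anchor $X$. This is a well defined isometry between bundles of equal rank, and it takes $\can$ to the given lift. It preserves brackets among the sections just considered and the 1-forms, and hence all brackets. The construction is functorial, and applied to $\pi^!\F_0$ it returns $\F_0$.

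Now work modulo $\PP$. By the above and the Poincar\'e lemma, an exact object with a flat lift is locally isomorphic to $(\T P,\can)$. The sheaf of automorphisms of the latter is $\pi^{-1}\mathcal S$, where $\mathcal S$ is the sheaf of closed 2-forms on $Q$ modulo $\PP$. So the objects on $P$ and on $Q$ are the torsors under $\pi^{-1}\mathcal S$ and $\mathcal S$, respectively.

A $\pi^{-1}\mathcal S$-torsor restricts to a covering space of each fibre. Transport along paths in the fibres therefore identifies it with the pull-back of its restriction to $i(Q)$. This identification is continuous, since each path is covered by finitely many product charts on which the torsor is trivial.
\end{proof}

\subsection{Realizations}
Let $\pi:P\to U$ be a submersion and $\gamma:\ker\d\pi\to W$ a Lie algebroid morphism. A \emph{realization} of $\gamma$ is an exact Courant algebroid over $P$ with a lift of $\ker\d\pi$ whose defect is the pull-back of $(\la\cdot,\cdot\ra,\la\nabla\cdot,\cdot\ra)$ by $\gamma$. Realizations pull back along maps over $U$.

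Suppose that $\pi$ has 1-connected fibres and a section $i$. A realization $\A$ is \emph{normalized} if $i^!\A$ is trivialized. Any realization can be normalized, by passing to $\A\boxminus\pi^!i^!\A$. The difference of two realizations has a flat lift. So by Lemma~\ref{lem:desc}, \emph{a normalized realization is unique up to a unique isomorphism}. The same holds modulo $\PP$.

\begin{lemma}\label{lem:real}
Let $\gamma$ be a family on $Y\times U$, with $U\subseteq M$ open.
\begin{itemize}
\item[(a)] If $Y=\R^n$, then $\gamma$ has a realization.
\item[(b)] If $Y=S^2\times\R^n$ and $\omega=\int_{S^2\times\{0\}}b_\gamma$ is a section of $\PP$, then $\gamma$ has a realization modulo $\PP$.
\item[(c)] If $Y=S^2$ and $\gamma$ has a realization, then $\int_{S^2}b_\gamma=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $\ell\partial_i=\partial_i+\frac12\sum_j\sg_{ij}\d t_j$, so that $\la\ell\partial_i,\ell\partial_j\ra=\sg_{ij}$. Using the untwisted bracket, put
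$$\mathsf h_{ij}=\cc_{ij}-\Cour{\ell\partial_i,\ell\partial_j}.$$
Both terms obey the same Leibniz rule, have the same symmetric part, and satisfy \eqref{eq:fam1}. So $\mathsf h$ is a skew tensor, and $\mathsf h_{ij}(\partial_l)$ is totally skew. Thus $\mathsf h_{ij}=\iota_{\partial_i}\iota_{\partial_j}H_0$ for a unique 3-form $H_0$ on $Y\times U$ with components of bidegrees $(3,0)$ and $(2,1)$.

In $\T_{H_0}(Y\times U)$ we have $\Cour{\ell\partial_i,\ell\partial_j}=\cc_{ij}$. Equation~\eqref{eq:fam2} says that the Jacobiator of the sections $\ell\partial_i$ vanishes. So $\d H_0$ has bidegree $(2,2)$. Since $\mathsf h_{ij}=\cc_{ij}-\frac12\d\sg_{ij}$ on $TU$, we obtain
$$\d H_0=-b_\gamma.$$

(a) By Lemma~\ref{lem:fam}, $\d_Yb_\gamma=0$. The homotopy operator on $\R^n$ gives $b_\gamma=\d_Y\eta$, with $\eta$ of bidegree $(1,2)$ and $\d_U\eta=0$. Then $\T_{H_0+\eta}(Y\times U)$ and $\ell$ form a realization.

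(b) Using also the Green operator on $S^2$, write $b_\gamma=\d_Y\eta+\nu\wedge\omega$ with $\d_U\eta=0$. On a good cover of $S^2$, choose $\nu=\d\nu_a$ and $\nu_a-\nu_b=\d\chi_{ab}$. The closed forms $H_0+\eta+\nu_a\wedge\omega$ give local realizations. These are related by the 2-forms $\pm\chi_{ab}\,\omega$, which fix $\ell$. The cocycle condition holds up to constant multiples of $\omega$, and hence modulo $\PP$.

(c) Choose an isotropic splitting of the realization. Its lift differs from $\ell$ by a map $TY\times U\to T^*(Y\times U)$ which is skew on $TY$. After changing the splitting by a 2-form, we may assume that the lift is $\ell$. Its closed 3-form $H$ then differs from $H_0$ by terms of bidegrees $(1,2)$ and $(0,3)$. The $(2,2)$ component of $\d H=0$ shows that $b_\gamma$ is $\d_Y$-exact.
\end{proof}

\begin{proposition}\label{prop:real}
Let $G$ be a source-simply connected integration of $W$. If every period form is a section of $\PP$, then the Maurer--Cartan form $\ker\d s\to W$ has a realization modulo $\PP$.
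\end{proposition}
\begin{proof}
Call an open set $O\subseteq G$ a \emph{box} if $s|_O$ is a projection $\R^r\times U\to U$. A \emph{path system} on $O$ is a map $\phi:\R\times O\to G$ over $M$ with $\phi(t_1,g)=1_{s(g)}$ for $t_1\le\frac13$ and $\phi(t_1,g)=g$ for $t_1\ge\frac23$. A \emph{homotopy} is a smooth family of path systems, indexed by $t_2\in\R$, which is constant for $t_2\le\frac13$ and for $t_2\ge\frac23$. The source fibres are 1-connected. So by Lemma~\ref{lem:ext}, every arrow lies in a box with a path system, and any two path systems are homotopic near any common point.

A path system $\phi$ pulls the Maurer--Cartan form back to a family on $(\R\times\R^r)\times U$. By Lemma~\ref{lem:real}(a), this family has a realization. On the face $t_1=0$ the lift is flat. By Lemma~\ref{lem:desc}, normalizing along one section of that face is the same as trivializing the realization, with its lift, on the whole face. We do so, and let $\A_\phi$ be the pull-back to $\{1\}\times O$. It is a realization on $O$.

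For a homotopy from $\phi$ to $\phi'$, let $\mathbb B$ be the realization on $\R^2\times O$, normalized in the same way. By uniqueness, its pull-backs to $(t_1,t_2)=(1,0)$ and $(1,1)$ are $\A_\phi$ and $\A_{\phi'}$. On the face $t_1=1$, the map to $G$ is the projection to $O$. So there $\mathbb B$ is identified with the pull-back of $\A_\phi$, by the unique isomorphism which is the identity at $t_2=0$. Setting $t_2=1$ gives an isomorphism $\A_\phi\to\A_{\phi'}$. Again by uniqueness, these isomorphisms are compatible with shrinking boxes and with concatenating homotopies.

It remains to show that a homotopy from $\phi$ to itself induces the identity modulo $\PP$. Then the local isomorphisms are independent of all choices and form a cocycle, so the $\A_\phi$ glue.

Such a homotopy factors through a smooth map $S^2\times O\to G$. Here the faces $t_1=0$ and $t_1=1$ go to the poles, the first of which is $*$, and the faces $t_2=0$ and $t_2=1$ go to the same meridian. Its restriction to $S^2\times\{0\}\times U$ defines a field of spheres. By Lemma~\ref{lem:real}(b), there is a normalized realization modulo $\PP$ on $S^2\times O$. By uniqueness, $\mathbb B$ is its pull-back modulo $\PP$. For this pull-back the induced automorphism is the identity, because the face $t_1=1$ is collapsed and the faces $t_2=0,1$ are identified.
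\end{proof}

\subsection{The correspondence}
\begin{proof}[Proof of Theorem~\ref{thm:G}]
\emph{Differentiation.} Let $(\sg,\cc)$ be the defect of $\ell$. By (g3), the lifts $m^!\ell$ and $p_1^!\ell$ have the same defect. So
$$m^*\cc(\sigma^R,\tau^R)=p_1^*\cc(\sigma^R,\tau^R).$$
Pulling back along $h\mapsto(1_{t(h)},h)$ shows that $\cc(\sigma^R,\tau^R)=t^*c(\sigma,\tau)$ for a 1-form $c(\sigma,\tau)$ on $M$. Put $\la\nabla\sigma,\tau\ra=c(\sigma,\tau)$; this is \eqref{eq:diff}.

By (g3) again, $\ell_W$ has the defect of $\ell$. This says that $\sg(\sigma^R,\tau^R)=t^*\la\sigma,\tau\ra$, and that the bracket of the Lie algebroid of $G$ is \eqref{eq:brk}. In particular, $\nabla$ satisfies \eqref{eq:pc}. By \eqref{eq:ids}, the Jacobi identity for $\ell\sigma^R,\ell\tau^R,\ell\upsilon^R$ reads
\begin{multline*}
c(\sigma,[\tau,\upsilon])-c([\sigma,\tau],\upsilon)-c(\tau,[\sigma,\upsilon])\\
+\Lied_{\an\sigma}c(\tau,\upsilon)-\Lied_{\an\tau}c(\sigma,\upsilon)+\iota_{\an\upsilon}\d c(\sigma,\tau)=0.
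\end{multline*}
By Cartan's formula and \eqref{eq:pc}, the left side is $\Psi(\sigma,\tau,\upsilon)$. So $(W,\nabla)$ is pseudo-Dirac, and $(\A,\ell)$ is a normalized realization of the Maurer--Cartan form modulo $\PP$.

In the strict case, integrate a field of spheres to a map $S^2\times U\to G$ and pull $\A$ back. Lemma~\ref{lem:real}(c) shows that the period form vanishes.

\emph{Integration.} Let $(W,\nabla)$ be a pseudo-Dirac structure, and $G$ a source-simply connected integration of $W$. The period forms are sections of $\PP$: by Proposition~\ref{prop:per} if $\PP=\N$, and by hypothesis if $\PP=0$. Proposition~\ref{prop:real} gives a realization $(\A,\ell)$, which we normalize along the units.

The lifts $\ell_W$ and $\ell$ have the same defect, by \eqref{eq:brk}. So do $m^!\ell$ and $p_1^!\ell$, since the Maurer--Cartan form is right-invariant. Apply Lemma~\ref{lem:desc} to $s:G\to M$ and to $p_2:G^{(2)}\to G$. It gives unique isomorphisms
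$$t^!\E\boxminus\A\to s^!\E,\qquad m^!\A\boxminus p_1^!\A\to p_2^!\A$$
which take the flat lifts to $\can$ and are the identity where $g$ is a unit. Equivalently, there are unique $\Phi$ and $\mu$ satisfying (g1) and (g3).

In each equation of (g2), both sides carry the lift of the $g$-directions to $\ell\boxplus\can\boxplus\can$. By (g1), the two sides agree where $g$ is a unit. Subtract $\A_g$, and apply Lemma~\ref{lem:desc} to the projection which forgets $g$. It follows that the two sides agree everywhere.

\emph{Uniqueness.} The pair $(W,\nabla)$ determines the Lie algebroid, and hence $G$. It determines $(\A,\ell)$, by uniqueness of normalized realizations. We have just seen that these determine $\mu$ and $\Phi$.
\end{proof}

\appendix
\section{Families of maps to source fibres}
The following lemma is standard for Hausdorff groupoids.

\begin{lemma}\label{lem:ext}
Let $G\rightrightarrows M$ be a Lie groupoid, let $Y$ and $N$ be Hausdorff manifolds, and let $K'\subseteq K\subseteq Y$ be compact. Let $\pi:N\to M$ be smooth and $n\in N$. Every smooth map $\phi_0:Y\to s^{-1}(\pi(n))$ extends, near $K\times\{n\}$, to a map $\phi:Y\times N\to G$ with $s\circ\phi=\pi$. The germ of $\phi$ along $K'\times\{n\}$ may be any prescribed germ of such an extension.
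\end{lemma}
\begin{proof}
The extensions are local sections of the submersion $X=Y\times(N\times_MG)\to Y\times N$. The graph $\Gamma$ of $\phi_0|_K$ is compact. Distinct points of $\Gamma$ have disjoint neighbourhoods in $X$, since their images in $Y$ differ.

The set of pairs of distinct points of $X$ without disjoint neighbourhoods is closed in $X\times X$, because the diagonal is locally closed. It misses $\Gamma\times\Gamma$. By compactness, it misses $X'\times X'$ for some open $X'\supseteq\Gamma$. Thus $X'$ is Hausdorff.

Choose a Riemannian metric on $X'$. Horizontal transport along the rays of a chart centred at $n$ gives an extension. Any two extensions agree over $n$, so for nearby parameters they are joined by short geodesics in the fibres. Interpolating along these with a cut-off function on $Y$ gives the last statement.
\end{proof}

\end{document}
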